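\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lied}{\mathfrak d}
\newcommand{\liek}{\mathfrak k}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title{On geodesics through a general Jacobian and the Prym locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

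\begin{abstract}
Let $JC$ be a general Jacobian of dimension $g\geq 7$. S.~Torelli proved that a geodesic of the Siegel metric of $A_g$, tangent to the Jacobian locus at $[JC]$ in a direction of rank less than $\Cliff C-3$, does not lie in the Prym locus $\overline{P_{g+1}}$. We give a short proof by monodromy, which uses nothing about the Prym locus except its dimension. The proof applies to every non-zero direction, and to every proper closed algebraic subset of $A_g$ in place of $\overline{P_{g+1}}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The moduli space $A_g$ of principally polarized complex abelian varieties of dimension $g$ carries a locally symmetric metric, coming from the Siegel metric of the Siegel upper half space $H_g$. It also contains two classical loci: the closure $\overline{J_g}$ of the set $J_g$ of Jacobians of smooth curves of genus $g$, and the closure $\overline{P_{g+1}}$ of the set of Prym varieties of \'etale double coverings of curves of genus $g+1$. By Wirtinger and Beauville \cite{B77}, the first lies in the second. Both are expected to be far from totally geodesic, and Torelli \cite{T22} proposed to test this on single geodesics. For a geodesic tangent to $J_g$ at a point, her questions are these.

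\smallskip
{\bf Question 1.} Does the geodesic stay in the Jacobian locus near that point?

{\bf Question 2.} If not, does it stay in some larger proper sublocus of $A_g$, such as the Prym locus?
\smallskip

Let $M_g$ be the moduli space of curves of genus $g$, and write $\Cliff C$ for the Clifford index of a curve $C$. A tangent vector $\zeta\in T_{[JC]}A_g\simeq \operatorname{Sym}^2H^0(C,\omega_C)^\vee$ is a quadratic form, and so has a rank. The main theorem of \cite{T22} reads as follows.

\begin{theorem}[Torelli]\label{thm:prym}
Let $g\geq 7$ and let $[C]\in M_g$ be general. If $\zeta\in T_{[JC]}J_g$ is non-zero and has rank less than $\Cliff C-3$, then the local geodesic at $[JC]$ with direction $\zeta$ is contained neither in $\overline{P_{g+1}}$ nor in $\overline{J_g}$.
\end{theorem}

We obtain it as a special case of the next statement, which has no hypothesis on the direction. It answers both questions in the negative at a general Jacobian, for any given algebraic sublocus.

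\begin{theorem}\label{thm:main}
Let $g\geq 2$ and let $Z\subsetneq A_g$ be Zariski closed. There is a non-empty Zariski open subset $U\subset M_g$ with the following property. If $[C]\in U$ and $\gamma$ is a non-constant local geodesic with $\gamma(0)=[JC]$, then $\gamma(t)\notin Z$ for all sufficiently small $t\neq 0$.
\end{theorem}

The proof in \cite{T22} first treats the Jacobian locus, using the unitary flat bundle along a geodesic and a Castelnuovo--de Franchis theorem, as in \cite{GPT}. It then studies a family of Prym varieties degenerating to $JC$. This second part has three cases, and relies on the classification results of \cite{B77,Sho84}, on admissible coverings \cite{HM82} and on a dimension count in Hurwitz spaces. For the Jacobian locus alone, Colombo, Frediani and Pirola \cite{CFP} later showed that the second fundamental form does not vanish on directions of rank less than $\Cliff C$. These methods give information on individual curves, whereas ours does not describe the set $U$.

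Our proof has no degeneration and no division into cases. We lift the geodesic to an algebraic variety which is locally the group $\Sp_{2g}(\bC)\times(\bC^*)^g$, in such a way that the lift is an orbit of a \emph{central} one-parameter subgroup. Centrality forces the Zariski closure of the lift to be locally a coset of a Lie subgroup. At a very general Jacobian, monodromy forces this subgroup to contain $\Sp_{2g}(\bC)$, so the geodesic is Zariski dense. Chevalley's theorem then turns ``very general'' into ``general''.

The idea of finding a Lie subgroup in a Zariski closure comes from functional transcendence. It goes back to Ax \cite{Ax72}, and its combination with monodromy on a flat principal bundle is the method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem A]{BCFN}, which we adapt to geodesics. Accordingly, Proposition \ref{prop:dense} is close to the Ax--Lindemann and Ax--Schanuel theorems \cite{PT14,MPT}; for related results on totally geodesic subvarieties of the Jacobian locus see \cite[\S 3]{Bal}. Lemma \ref{lem:monodromy} is an elementary substitute, proved by a standard spreading argument, for the normality theorem of Deligne and Andr\'e \cite{And92}. The variety of Lemma \ref{lem:frames} is a variant of the space of symplectic-Hodge bases studied by Fonseca \cite{Fon}. We use none of these results. Beyond general algebraic geometry and Lie theory, the proof needs only the classical facts (A), (B), (C) and (D) stated in \S\ref{sec:prel}.

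\smallskip
The paper is organized as follows. Section \ref{sec:prel} contains the preliminaries: the moduli spaces in Subsection \ref{sec:moduli}, the monodromy lemma in Subsection \ref{sec:monodromy} and the lifting of geodesics in Subsection \ref{sec:frames}. In \S\ref{sec:verygeneral} we treat a very general Jacobian, and in \S\ref{sec:proof} we deduce Theorems \ref{thm:main} and \ref{thm:prym}.

\section{Preliminaries}\label{sec:prel}

\subsection{Moduli of curves and of abelian varieties with level structure}\label{sec:moduli}

Assume $g\geq 2$. Let $G=\Sp_{2g}(\bC)$. Its Lie algebra $\lieg$ is simple, and its only proper closed normal subgroups are $\{1\}$ and $\{\pm1\}$. Let $\Gamma$ be the kernel of $\Sp_{2g}(\bZ)\to\Sp_{2g}(\bZ/3\bZ)$. Then $-1\notin\Gamma$, and every subgroup of finite index of $\Gamma$ is Zariski dense in $G$. We recall two facts.

\begin{itemize}
\item[(A)] The group $\Gamma$ acts freely on $H_g$. The quotient $S=\Gamma\backslash H_g$ is a smooth irreducible quasi-projective variety with fundamental group $\Gamma$. It carries a universal family of principally polarized abelian varieties, and $S\to A_g$ is finite and surjective (see \cite[Chapter 7]{MFK}).
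\item[(B)] The moduli space $N$ of curves of genus $g$ with a symplectic level $3$ structure is a smooth irreducible variety, and $N\to M_g$ is finite and surjective (see \cite[Chapter XVI]{ACG}). The Torelli morphism $j:N\to S$ is surjective on fundamental groups, because the mapping class group surjects onto $\Sp_{2g}(\bZ)$ (see \cite[Theorem 6.4]{FM}).
\end{itemize}

Fix a countable algebraically closed field $\Bbbk\subset\bC$ over which $N$, $S$ and $j$ are defined.

\begin{definition}
A point of $N$ is \emph{very general} if it lies on no proper closed subvariety of $N$ defined over $\Bbbk$.
\end{definition}

There are only countably many such subvarieties, so every non-empty Zariski open subset of $N$ contains a very general point.

\subsection{Monodromy through a very general Jacobian}\label{sec:monodromy}

The \emph{monodromy group} of a morphism $f:Y\to S$ from a connected variety is the subgroup $f_*\pi_1(Y)\subset\Gamma$. It is well defined up to conjugation.

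\begin{lemma}\label{lem:monodromy}
Let $f:Y\to S$ be a non-constant morphism from a smooth irreducible variety. Suppose that $f(y)=j(x)$ for some $y\in Y$ and some very general $x\in N$. Then the monodromy group of $f$ is Zariski dense in $G$.
\end{lemma}

\begin{proof}
Replace $Y$ by the normalization of an irreducible curve through $y$ on which $f$ is not constant. This can only shrink the monodromy group. Now $Y$ is a smooth projective curve minus a finite set.

The data $Y,y,f,x$ are defined over a finitely generated $\Bbbk$-algebra $R\subset\bC$. Let $B$ be the irreducible variety $\Spec(R\otimes_\Bbbk\bC)$ and let $b\in B$ be the point given by the inclusion $R\subset \bC$. After enlarging $R$, we may assume that $B$ is smooth and that we have, all defined over $\Bbbk$:
\begin{itemize}
\item a family $\cY\to B$ with fibre $Y$ over $b$, which is the complement of finitely many disjoint sections in a smooth projective family of connected curves;
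\item a section $\sigma:B\to\cY$ and morphisms $F:\cY\to S$ and $u:B\to N$ such that
\[
\sigma(b)=y,\qquad F|_Y=f,\qquad u(b)=x,\qquad F\circ\sigma=j\circ u .
\]
\end{itemize}

The closure of $u(B)$ is defined over $\Bbbk$ and contains $x$, so $u$ is dominant. Hence $u_*\pi_1(B)$ has finite index in $\pi_1(N)$: indeed, some locally closed subvariety of $B$ is a finite \'etale covering of a dense Zariski open set $N^0\subset N$, and $\pi_1(N^0)\to\pi_1(N)$ is onto. By (B), the group $F_*\pi_1(\cY)\supset j_*u_*\pi_1(B)$ has finite index in $\Gamma$, so it is Zariski dense in $G$.

By Ehresmann's theorem $\cY\to B$ is a topological fibre bundle, so the image of $\pi_1(Y)$ is normal in $\pi_1(\cY)$. The Zariski closure of $f_*\pi_1(Y)$ is therefore normalized by a Zariski dense subgroup of $G$, and so it is normal in $G$. If it is not $G$, then $f_*\pi_1(Y)\subset\{\pm1\}\cap\Gamma=\{1\}$, and $f$ lifts to a holomorphic map $Y\to H_g$. But $H_g$ is biholomorphic to a bounded domain, and a bounded holomorphic function on $Y$ extends over the punctures and is constant. So $f$ would be constant, a contradiction.
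\end{proof}

\subsection{Variations of Hodge structures and geodesics}\label{sec:frames}

Let $L$ be the Grassmannian of Lagrangian subspaces of $\bC^{2g}$. We identify a complex symmetric $g\times g$ matrix $\tau$ with the point of $L$ spanned by the columns of $\binom{\tau}{I}$. Then $H_g$ is open in $L$, and the transitive action $(h,\tau)\mapsto h\cdot\tau$ of $G$ on $L$ extends the action of $\Sp_{2g}(\bR)$ on $H_g$. A \emph{local geodesic} of $A_g$ is the image of a geodesic $(-\epsilon,\epsilon)\to H_g$. We recall two more facts.

\begin{itemize}
\item[(C)] Every non-constant geodesic of $H_g$ has the form $t\mapsto h\cdot(ie^{t\lambda})$, where $h\in\Sp_{2g}(\bR)$ and $\lambda\neq0$ is a real diagonal matrix (see \cite{Sie43}).
\item[(D)] Let $\cH$ be the first de Rham cohomology bundle of the universal family over $S$. The bundle $\cH$, its symplectic form, the Hodge subbundle $\cH^{1,0}$ and the Gauss--Manin connection $\nabla$ are algebraic (see \cite{KO68} and \cite[II.6]{Del70}). Analytically, $\cH=\Gamma\backslash(H_g\times\bC^{2g})$, the connection is induced by $d$, and the fibre of $\cH^{1,0}$ at $\tau$ is the subspace $\tau\in L$.
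\end{itemize}

Fact (C) suggests treating $h$ and the diagonal matrix as independent variables. Let $D\simeq(\bC^*)^g$ be the group of invertible diagonal $g\times g$ matrices, with Lie algebra $\lied$. It is also a smooth locally closed subvariety of $L$. Set
\[
\Omega=\{(h,z)\in G\times D \;:\; h\cdot z\in H_g\},\qquad X=\Gamma\backslash\Omega,
\]
where $\Gamma$ acts on the open set $\Omega\subset G\times D$ by left multiplication on $h$. Define $p:X\to S$ by $p[h,z]=[h\cdot z]$. The left-invariant Maurer--Cartan form
\[
\theta=(h^{-1}dh,\;z^{-1}dz)
\]
of $G\times D$ descends to $X$, and identifies each tangent space of $X$ with $\lieg\oplus\lied$.

\begin{lemma}\label{lem:frames}
The manifold $X$ has a structure of smooth algebraic variety for which $p$ and $\theta$ are algebraic.
\end{lemma}

\begin{proof}
Let $\cF\to S$ be the bundle of symplectic frames of $\cH$. By (D) it is a smooth algebraic variety, and analytically $\cF=\Gamma\backslash(H_g\times G)$, where the frame $[\tau,h]$ consists of the columns of $h$. Writing $\cH^{1,0}$ in this frame gives a morphism
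\[
\varphi:\cF\to L,\qquad \varphi[\tau,h]=h^{-1}\cdot\tau ,
\]
which is a submersion because $G$ is transitive on $L$. The map $[h,z]\mapsto[h\cdot z,h]$ identifies $X$ with the smooth subvariety $\varphi^{-1}(D)$. Under this identification $p$ is the projection to $S$ and $z$ is the restriction of $\varphi$, so $p$ and $z^{-1}dz$ are algebraic. Finally, $h^{-1}dh$ is the connection matrix of the pullback of $\nabla$ in the tautological frame, so it is algebraic by (D).
\end{proof}

For $\lambda\in\lied$, let $\delta_\lambda$ be the vector field on $X$ with $\theta(\delta_\lambda)=(0,\lambda)$. It is algebraic by Lemma \ref{lem:frames}, and it depends linearly on $\lambda$. Its local flow, in complex time $t$, is
\[
\Phi^\lambda_t[h,z]=[h,ze^{t\lambda}].
\]
Since $D$ is commutative, \emph{this flow preserves $\theta$}. For a function $f$ regular near $m\in X$ and for small $t$, Taylor's formula reads
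\begin{equation}\label{eq:taylor}
f(\Phi^\lambda_t(m))=\sum_{n\geq0}(\delta_\lambda^nf)(m)\,\frac{t^n}{n!}.
\end{equation}

\section{The theorem at a very general Jacobian}\label{sec:verygeneral}

By (C), every geodesic of $S$ is the image under $p$ of a trajectory of some $\delta_\lambda$. We show that such an image is Zariski dense if it passes through a very general Jacobian. We allow $\lambda$ to be complex, as this is needed in \S\ref{sec:proof}.

\begin{proposition}\label{prop:dense}
Let $x\in N$ be very general, let $m\in X$ satisfy $p(m)=j(x)$, and let $\lambda\in\lied\setminus\{0\}$. Let $\Delta\subset\bC$ be a disc centred at $0$ on which $c(t)=\Phi^\lambda_t(m)$ is defined. Then $p(c(\Delta))$ is Zariski dense in $S$.
\end{proposition}

\begin{proof}
Write $m=[h_0,z_0]$ and let $V\subset X$ be the Zariski closure of $c(\Delta)$. The preimage under $c$ of a Zariski closed set is either $\Delta$ or discrete, so $V$ is irreducible. Let $Y$ be the smooth locus of $V$. Since $p(V)$ lies in the Zariski closure of $p(c(\Delta))$, it suffices to prove that $m\in Y$ and that $p|_Y$ is a submersion at $m$.

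\smallskip
\emph{Step 1: $m\in Y$, and the subspace $\theta(T_yY)\subset\lieg\oplus\lied$ is independent of $y\in Y$.}
If a local regular function $f$ vanishes on $V$, then $(\delta_\lambda f)\circ c=(f\circ c)'=0$, so $\delta_\lambda f$ vanishes on $V$ too. By \eqref{eq:taylor} the local flow preserves $V$, and hence its singular locus. Thus $c^{-1}(V\setminus Y)$ is open. It is also discrete, so it is empty, that is, $c(\Delta)\subset Y$.

By Lemma \ref{lem:frames}, the Gauss map
\[
Y\to\Gr(\dim Y,\lieg\oplus\lied),\qquad y\mapsto\theta(T_yY),
\]
is a morphism of algebraic varieties. It is constant along $c$, because the flow preserves both $Y$ and $\theta$. As $c(\Delta)$ is Zariski dense in $Y$, it is constant on $Y$. Call its value $\liek$.

\smallskip
\emph{Step 2: $\liek$ is the Lie algebra of a subgroup containing a conjugate of the monodromy group.}
A vector $v\in\lieg\oplus\lied$ lies in $\liek$ exactly when the left-invariant vector field $\theta^{-1}(v)$ is tangent to $Y$. Tangency is preserved by brackets, so $\liek$ is a Lie subalgebra. Let $K\subset G\times D$ be the corresponding connected Lie subgroup, which need not be closed. The leaves of the left-invariant distribution defined by $\liek$ are the left cosets of $K$.

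A smooth loop in $Y$ based at $m$ lifts to a path in $\Omega$ from $(h_0,z_0)$ to $(\alpha h_0,z_0)$, where $\alpha\in\Gamma$ is the image of the loop under $p_*$. By Step 1 this path is tangent to the distribution, so it stays in the coset $(h_0,z_0)K$. Hence $(h_0^{-1}\alpha h_0,1)\in K$. In other words,
\[
\Lambda\times\{1\}\subset K,\qquad\text{where }\Lambda=h_0^{-1}\,p_*\pi_1(Y,m)\,h_0\subset G .
\]

\smallskip
\emph{Step 3: $\liek$ contains $\lieg$.}
Since $\lambda\neq0$, the curve $p(c(t))=[h_0\cdot(z_0e^{t\lambda})]$ is not constant. So Lemma \ref{lem:monodromy} applies to $p|_Y$, and $\Lambda$ is Zariski dense in $G$. By Step 2 the adjoint action of $\Lambda$ preserves $\liek$, and therefore so does that of $G$. It follows that
\[
[\lieg,\liek]\subset\lieg\cap\liek .
\]
In particular $\lieg\cap\liek$ is an ideal of $\lieg$. As $\Lambda\neq\{1\}$, we have $K\not\subset\{1\}\times D$, so $\liek\not\subset\lied$. Since $\lieg$ has trivial centre, this gives $[\lieg,\liek]\neq0$. Thus the ideal $\lieg\cap\liek$ is non-zero, and it equals $\lieg$ by simplicity.

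\smallskip
We have shown that $T_mY$ contains $\theta^{-1}(\lieg)$, the space of directions in which only $h$ varies. The map $G\to L$, $h\mapsto h\cdot z_0$, is a submersion. Hence $p|_Y$ is a submersion at $m$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_S\subsetneq S$ be the preimage of $Z$, let $Z_X=p^{-1}(Z_S)$, and set
\[
\Sigma=\{(m,\lambda)\in X\times(\lied\setminus\{0\})\;:\;\Phi^\lambda_t(m)\in Z_X\text{ for all small }t\in\bC\}.
\]
Over an affine open subset of $X$ on which $Z_X$ has equations $f_1,\dots,f_r$, formula \eqref{eq:taylor} shows that $\Sigma$ is defined by
\[
(\delta_\lambda^nf_l)(m)=0,\qquad n\geq0,\quad 1\leq l\leq r .
\]
These are regular functions of $(m,\lambda)$, so $\Sigma$ is Zariski closed in $X\times(\lied\setminus\{0\})$. By Chevalley's theorem, the set
\[
E=\{x\in N\;:\;j(x)=p(m)\text{ for some }(m,\lambda)\in\Sigma\}
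\]
is constructible. By Proposition \ref{prop:dense} it contains no very general point, and hence no non-empty Zariski open subset of $N$. Therefore $\dim\overline E<\dim N$. The complement $U\subset M_g$ of the image of $\overline E$ is then Zariski open and non-empty.

Let $[C]\in U$ and let $\gamma$ be a non-constant local geodesic with $\gamma(0)=[JC]$. Choose $x\in N$ over $[C]$. The curve $\gamma$ is the image of a geodesic $\tilde\gamma$ of $H_g$, and after translating by $\Sp_{2g}(\bZ)$ we may assume that $\tilde\gamma(0)$ lies over $j(x)$. By (C) we can write $\tilde\gamma(t)=h\cdot(ie^{t\lambda})$ with $\lambda\neq0$. Put $m=[h,iI]\in X$. Then $p(m)=j(x)$, and $\gamma(t)$ is the image in $A_g$ of $\Phi^\lambda_t(m)$.

Since $x\notin E$, we have $(m,\lambda)\notin\Sigma$. So one of the holomorphic functions $t\mapsto f_l(\Phi^\lambda_t(m))$ is not identically zero near $0$, and it has no zeros in a small punctured disc. Thus $\gamma(t)\notin Z$ for all small $t\neq0$.
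\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prym}]
\'Etale double coverings of curves of genus $g+1$ form a moduli space of dimension $3g$, and $\dim M_g=3g-3$. Hence the algebraic set $Z=\overline{P_{g+1}}\cup\overline{J_g}$ satisfies
\[
\dim Z\leq 3g<\frac{g(g+1)}2=\dim A_g\qquad\text{for } g\geq6 .
\]
Theorem \ref{thm:main}, applied to $Z$, gives the statement for every $g\geq 6$ and every $\zeta\neq0$, whatever its rank.
\end{proof}

\end{document}
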